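\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\title{Geodesics in the flip-graphs of planar surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a planar surface with marked points and the flip-graph of its triangulations. Outside a few small cases, the number of geodesics between two triangulations can be exponential in their distance. We prove that these geodesics together visit only polynomially many triangulations. We also show that, on every fixed planar surface, the exact flip distance and the exact number of geodesics can be computed in polynomial time. Both results come from a structure theorem: in the flip-graph of a punctured sphere, geodesics do not backtrack in the curve graph of any non-annular subsurface.
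\end{abstract}
\maketitle

\section{Introduction}

In a Gromov hyperbolic graph of bounded degree, the geodesics between two vertices stay in a thin tube, which makes them easy to find and to count. Mapping class groups contain flats, and their geodesics are much harder to locate. The hierarchies of Masur and Minsky \cite{MM2} and the automatic structure of Mosher \cite{Mosher} provide paths that are shortest up to a multiplicative constant, but say little about paths that are exactly shortest. These can behave badly. Rafi and Verberne \cite{RV} found a word metric on the pure mapping class group of the $5$-punctured sphere with geodesics that travel arbitrarily far in the curve graph, only to come back.

Flip-graphs model mapping class groups without a choice of generators \cite{DP}. Let $\Sigma$ be an orientable surface of finite type with marked points, at least one on each boundary curve. The vertices of its flip-graph $\F(\Sigma)$ are the triangulations of $\Sigma$, and two of them are adjacent when they differ by a single arc. We write $d$ for the distance in this graph. Parlier and Pournin \cite{PP} studied the largest number $\Delta_k(\Sigma)$ of geodesics between two triangulations at distance $k$, and proved that it grows exponentially as soon as $\Sigma$ has enough topology. Their lower bound comes from particular pairs of triangulations that lie in a flat. It leaves open where the geodesics between an arbitrary pair go, and how to find or count them.

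We answer these questions for all \emph{planar} surfaces, that is, surfaces of genus zero with any number of punctures, boundary curves and marked points. Call the set $I(T,T')$ of the triangulations that lie on some geodesic from $T$ to $T'$ the \emph{interval} between $T$ and $T'$.

\begin{thm}\label{thm.interval}
For every planar surface $\Sigma$, there is a constant $A$ such that any two triangulations $T$ and $T'$ of $\Sigma$ satisfy
$$
|I(T,T')|\leq A\bigl(d(T,T')+1\bigr)^A.
$$
\end{thm}

Intervals can moreover be constructed efficiently.

\begin{thm}\label{thm.algo}
For every planar surface $\Sigma$, there is an algorithm that takes a sequence of $m$ flips from a triangulation $T$ to a triangulation $T'$ and computes, in time polynomial in $m$, the distance $d(T,T')$, a geodesic from $T$ to $T'$, the interval $I(T,T')$, and the number of geodesics from $T$ to $T'$.
\end{thm}

Fixing the surface is essential: Dorfer \cite{Dorfer} proved that the flip distance problem is NP-complete for polygons of unbounded size. The parameterized algorithms for Euclidean triangulations, such as that of \cite{KSX}, are exponential in the distance, and so is a search of the ball in $\F(\Sigma)$. We know of no earlier polynomial algorithm for a flip-graph that has exponential growth and is not hyperbolic.

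Theorem \ref{thm.interval} also shows that $\Delta_k(\Sigma)$ has a well-defined growth rate.

\begin{thm}\label{thm.rate}
If $\Sigma$ is planar and $\F(\Sigma)$ is infinite, then $\Delta_k(\Sigma)^{1/k}$ converges to a limit $\lambda$, and $\lambda^k/\Delta_k(\Sigma)$ is at most polynomial in $k$.
\end{thm}

These three theorems are consequences of the following one, where $d_Z$ denotes the distance between projections to the curve graph of a subsurface $Z$.

\begin{thm}\label{thm.main}
For every sphere $S$ with at least four punctures, there is a constant $D_0$ such that, if $T_0,\ldots,T_k$ is a geodesic in $\F(S)$ and $Z$ is a non-annular domain of $S$, then
$$
d_Z(T_i,T_j)+d_Z(T_j,T_l)\leq d_Z(T_i,T_l)+D_0\qquad\mbox{whenever }i\leq j\leq l.
$$
\end{thm}

In other words, twisting aside, every geodesic behaves like a hierarchy path. By the examples of \cite{RV}, this property is not invariant under quasi-isometries, so its proof has to count flips exactly.

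We do so by cutting a geodesic along a lamination, which erases some flips, and rebuilding a competing path from the others. The prototypes of this argument are the projections onto strata of \cite{STT,Mosher,DP} and the contractions of \cite{Pournin} and \cite[Section 4]{PP}. The crushing of normal surfaces \cite{JR} is a close relative. These projections keep an arc fixed, whereas here all the punctures may be in motion. The cost of rebuilding is then dominated by Dehn twists, and we show that the geodesic has already paid for those twists, flip for flip. A bootstrapping argument modeled on the proof of the Morse lemma concludes. The passage to Theorem \ref{thm.interval} is in the spirit of the polynomial bound of Behrstock and Minsky \cite{BM} on the size of hulls.

We do not compute the degrees of the polynomials, and we make no claim in positive genus. Our argument uses that every curve has punctures on both sides (see Lemmas \ref{lem.cut} and \ref{lem.upper}).

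\section{Surface triangulations, projections, and hierarchies}

Triangulations are as in \cite{PP}. In particular, self-folded triangles are allowed. If $\Sigma$ is planar with boundary, glue a triangulated $3$-punctured disk to each boundary curve. This identifies $\F(\Sigma)$ with the subgraph formed by the triangulations of a punctured sphere that contain a fixed set of arcs. By \cite[Theorem 1.1]{DP}, such a subgraph contains every geodesic between two of its vertices. The flip-graph of the $3$-punctured sphere is finite. It therefore suffices to treat a sphere $S$ with $p\geq4$ punctures.

We give $S$ a complete hyperbolic metric of finite area and realize arcs and curves by geodesics. Curves are simple, essential and non-peripheral. The letter $c$ stands for a constant that depends only on $p$, and $C$ for a constant that may also depend on the parameters $K$, $L$ and $R$ in use. Both can change from one occurrence to the next.

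A multicurve is \emph{$R$-short} in a triangulation $T$ if it meets the edges of $T$ at most $R$ times, and \emph{short} if it is $c$-short. For a given $R$, there are finitely many such pairs up to homeomorphism.

A \emph{domain} is either $S$, a connected subsurface bounded by curves that is not a pair of pants, or the annulus around a curve. We identify an annulus with its core, which we also regard as its boundary. The annuli around the boundary curves of a domain are considered disjoint from it. A multicurve \emph{crosses} a domain if it cannot be isotoped off it. Two domains \emph{overlap} if each is crossed by the boundary of the other. Otherwise they are disjoint or nested.

Let $\pi_U$ be the projection to the curve graph of a domain $U$ \cite{MM2}. We define $\pi_U(T)$ using a marking that meets $T$ at most $c$ times. Any edge or short curve of $T$ that crosses $U$ projects within $c$ of $\pi_U(T)$. We write $d_U(a,b)$ for the diameter of $\pi_U(a)\cup\pi_U(b)$, and $[a,b]_U$ for any geodesic between these two sets. Set
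$$
\rho_K(a,b)=\sum\bigl\{d_U(a,b):U\mbox{ non-annular},\ d_U(a,b)\geq K\bigr\}.
$$

We use the following known facts, which hold for every large enough threshold $K_0$ depending only on $p$. All of them are recalled in \cite{BM}, except (P5), for which see \cite[Sections 5, 6 and 8]{MM2}, \cite[Section 2]{BMM} and \cite[Theorem 2.17]{Modami} with the remarks after it.

\begin{itemize}
\item[(P1)] Curve graphs are $c$-hyperbolic \cite{MM1}. That of an annulus $\delta$ is isometric to $\mathbb{Z}$ up to an additive error $c$, and the Dehn twist $\tau_\delta$ translates it by one. A flip moves each $\pi_U$ by at most $c$. So does a mapping class supported outside a non-annular domain that contains $U$.
\item[(P2)] If $U$ and $V$ overlap, then $\min\{d_U(T,\partial V),d_V(T,\partial U)\}\leq c$ for every $T$ \cite{Behrstock}.
\item[(P3)] If $\partial U$ crosses $V$ and $d_U(a,b)\geq K_0$, then $[a,b]_V$ passes within $c$ of $\pi_V(\partial U)$. This is the bounded geodesic image theorem \cite{MM2} when $U\subset V$, and follows from (P2) otherwise.
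\item[(P4)] For every triangulation $T$ and multicurve $M$, there is a triangulation $T^M$ in which $M$ is short, such that $d_U(T,T^M)\leq c$ for every domain $U$ not crossed by $M$.
\item[(P5)] The markings of any two triangulations $a$ and $b$ are joined by a path of markings $\mu_0,\ldots,\mu_N$, obtained by resolving a hierarchy, with three properties. For $K\geq K_0$, its base pants decomposition changes at most $C(1+\rho_K(a,b))$ times. Every curve $\delta$ with $d_\delta(a,b)\geq K_0$ occurs in some base. For all domains $U$, annuli included, and all $i\leq j\leq l$,
$$
d_U(\mu_i,\mu_j)+d_U(\mu_j,\mu_l)\leq d_U(\mu_i,\mu_l)+c.
$$
\item[(P6)] Consider a family of non-annular domains that is closed under passing to larger domains. If $d_U(a,b)\leq m$ on this family, with $m\geq1$, then at most $(cm)^p$ of its members satisfy $d_U(a,b)\geq K_0$. Indeed, each of these supports a geodesic of the hierarchy. The geodesic supported in $U$ has length at most $d_U(a,b)+c$, and every non-annular support other than $S$ is a complementary component of a simplex on the geodesic of a larger support.
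\end{itemize}

We take $K_0$ large enough for the lemmas below, and then keep it fixed. The first lemma is a standard consequence of (P2).

\begin{lem}\label{lem.active}
Let $T_0,\ldots,T_k$ be a path in $\F(S)$. To each domain $U$ with $d_U(T_0,T_k)\geq K_0$, one can assign an interval of times $J_U=[t,t']$ such that $d_U(T_t,T_{t'})\geq d_U(T_0,T_k)-c$, in such a way that overlapping domains receive disjoint intervals.
\end{lem}
\begin{proof}
Let $B$ be at least the constants in (P1) and (P2). Let $t'+1$ be the first time $u$ with $d_U(T_u,T_k)\leq2B$, and $t-1$ the last time $u$ before that with $d_U(T_0,T_u)\leq2B$. The inequality follows from (P1).

Suppose that $U$ and $V$ overlap and that $u$ lies in $J_U\cap J_V$. By (P2), we may assume that $d_U(T_u,\partial V)\leq B$. Then $d_U(T_0,\partial V)$ and $d_U(T_k,\partial V)$ both exceed $B$. Applying (P2) again gives $d_V(T_0,T_k)\leq2B<K_0$, a contradiction.
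\end{proof}

Pairwise non-overlapping domains have their boundaries in a common multicurve. Hence any given time lies in at most $c$ of the intervals $J_U$.

\section{Cutting triangulations}

The \emph{quadrilateral} of an edge $e$ is the union of the two ideal triangles adjacent to a lift of $e$ in the universal cover. A geodesic \emph{traverses} it if it crosses two opposite sides. We say that a curve $\gamma$ \emph{shears} $e$ if a lift of $\gamma$ traverses the quadrilateral of $e$. Apart from conventions at self-folded triangles, this means that the shear coordinate \cite{FT} of $\gamma$ at $e$ is not zero. A flip is \emph{$\gamma$-sheared} if $\gamma$ shears the edge that it removes.

\begin{lem}\label{lem.shear}
Let $\gamma$ be a curve, and consider a path from $a$ to $b$ with $N$ flips that are $\gamma$-sheared. The sum of $d_U(a,b)$ over the non-annular domains $U$ that are crossed by $\gamma$ and satisfy $d_U(a,b)\geq K_0$ is at most $cN$.
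\end{lem}
\begin{proof}
Let $U$ be a non-annular domain crossed by $\gamma$. We first show that a path without $\gamma$-sheared flips moves $\pi_U$ by at most $c$.

Choose a curve $\beta$ in $U$ that intersects $\gamma$, and crossing lifts $\tilde\beta$ and $\tilde\gamma$. In the initial triangulation of the path, the edges met by both lifts form a non-empty finite sequence. Because the lifts cross, $\tilde\gamma$ turns one way in the triangle that precedes this sequence and the other way in the triangle that follows it. It therefore changes direction at some edge $e$ of the sequence. This edge is sheared by $\gamma$, and it crosses $U$ since it meets $\beta$.

Now consider a flip that is not $\gamma$-sheared. Every lift of $\gamma$ that enters its quadrilateral cuts off a corner. The turn that this lift makes next to a side of the quadrilateral is determined by that corner, whichever diagonal is present. Hence $e$ remains sheared after the flip. By induction, $e$ is never removed, and the claim follows.

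For a general path, let $N_U$ be the number of $\gamma$-sheared flips in the interval $J_U$ of Lemma \ref{lem.active}. The claim gives $d_U(a,b)\leq c(N_U+1)$. As $K_0$ is large, $d_U(a,b)\leq cN_U$. Each flip lies in at most $c$ intervals, and summing proves the lemma.
\end{proof}

Let $\Lambda$ be a finite union of disjoint simple geodesics, each of which is either a curve or spirals at both ends onto curves of $\Lambda$. We consider two kinds of components $Y$ of $S\setminus\Lambda$.
\begin{itemize}
\item[(a)] $Y$ is the interior of a non-annular domain. Then $\widehat Y$ is the sphere obtained by turning each boundary curve into a puncture, and $G_Y$ is the group of pure mapping classes supported in $Y$.
\item[(b)] $Y$ is a \emph{crown}: it consists of a punctured disk $B$ bounded by a curve $\delta$, together with an annulus between $\delta$ and a single spiraling leaf whose two ends form a spike. Then $\widehat Y$ is the punctured disk with one boundary marked point obtained by shrinking that leaf to a point and opening the spike into a boundary arc. Here $G_Y$ is the group of pure mapping classes supported in $B$, which contains $\tau_\delta$.
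\end{itemize}
In both cases, $G_Y$ acts on $\F(\widehat Y)$ with finitely many orbits. The segments in which the edges of a triangulation $T$ meet $Y$ define arcs in $\widehat Y$. Denote by $T_Y$ the set of their homotopy classes.

\begin{lem}\label{lem.cut}
The following holds for components of kinds (a) and (b).
\begin{itemize}
\item[(i)] $T_Y$ is a triangulation of $\widehat Y$. If $g\in G_Y$, then $(gT)_Y=gT_Y$, while $(gT)_{Y'}=T_{Y'}$ for the other components $Y'$.
\item[(ii)] A flip in $T$ results in a flip in $T_Y$ for at most one component $Y$, and has no effect in the others. If it is sheared by a curve of $\Lambda$, it has no effect in any of them.
\item[(iii)] If $d(a_Y,b_Y)\leq R$, then $d_U(a,b)\leq C$ for every domain $U$ contained in $Y$. For a crown, this includes the annulus $\delta$.
\item[(iv)] If $Y$ is a crown and $\delta$ is short in $a$, then $d(a,ga)\leq d(a_Y,ga_Y)+c$ for all $g\in G_Y$.
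\end{itemize}
\end{lem}
\begin{proof}
The leaves of $\Lambda$ cut each triangle of $T$ into pieces. Exactly one of them, the \emph{central piece}, meets all three sides. Any other piece in $Y$ meets two sides, along segments that are homotopic in $\widehat Y$. Hence $T_Y$ cuts $\widehat Y$ into triangles, one for each central piece in $Y$. In the universal cover, the class of a segment depends only on the boundary leaves or cusps through which its edge leaves the lift of $Y$. This gives the equivariance in (i).

The leaves also cut the quadrilateral of a flip into pieces. In a piece that meets at most three sides, a segment of either diagonal is homotopic to a segment of a side, so the flip changes nothing there. A piece that meets all four sides is a quadrilateral of $T_Y$, whose diagonal is flipped. There is at most one such piece, and there is none if a leaf traverses the quadrilateral. This proves (ii).

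In (iii), the arcs of $a_Y$ and $b_Y$ cross at most $C$ times, and both triangulations contain an arc that crosses $U$. If $U$ is not an annulus, $\pi_U(a)$ and $\pi_U(b)$ are computed from these arcs up to an error $c$. The same is true for an annulus. Indeed, in the annular cover, the class of a segment determines a cusp or a half-plane containing each end of the lifted edge, and moving an end within such a half-plane changes crossing numbers by at most two.

For (iv), pick a puncture $q$ outside $B$. By finiteness up to homeomorphism, $a$ is within $c$ flips of a triangulation $a'$ containing a loop at $q$ that bounds a disk $E$ made of $B$ and a collar of $\delta$. In the universal cover, consider a lift of $E$ and the corresponding lift of $Y$. Each vertex of the former that lifts $q$ lies behind exactly one boundary leaf of the latter, and this is an order-preserving, equivariant bijection. It yields a $G_Y$-equivariant isomorphism from $\F(E)$ to $\F(\widehat Y)$ that takes the part of $a'$ inside $E$ to $a'_Y$. A path from $a'_Y$ to $ga'_Y$ can therefore be performed inside $E$, where it changes $a'$ into $ga'$. So $d(a',ga')\leq d(a'_Y,ga'_Y)$. By (ii), $d(a_Y,a'_Y)\leq c$, and (iv) follows.
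\end{proof}

\section{Twisting estimates}

The next two lemmas bound the cost of twisting from above and from below. What matters is that the twisting terms have coefficient exactly one in both.

\begin{lem}\label{lem.upper}
Let $K\geq K_0$, let $a$ and $b$ be triangulations, and write $\rho=\rho_K(a,b)$. The set $\D$ of the curves $\delta$ with $d_\delta(a,b)\geq K$ has at most $C(1+\rho)$ elements, and
$$
d(a,b)\leq\sum_{\delta\in\D}d_\delta(a,b)+C(1+\rho).
$$
Moreover, $b$ is obtained from $a$ in at most $C(1+\rho)$ steps. Each step is a flip or a power $\tau_\delta^m$, where $\delta$ is short in the current triangulation and $|m|\leq d_\delta(a,b)+c$.
\end{lem}
\begin{proof}
Suppose that $\delta$ is short in $T$. Then $T$ is within $c$ flips of a triangulation containing two loops, based at punctures on opposite sides of $\delta$, that bound an annulus with core $\delta$. This annulus has one marked point on each boundary curve. Its flip-graph is a line, which $\tau_\delta$ translates by one edge (see \cite[Section 3]{PP}). Hence
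\begin{equation}\label{eq.twist}
d(T,\tau_\delta^mT)\leq|m|+c.
\end{equation}

Split the path of (P5) into maximal stretches with constant base. There are at most $C(1+\rho)$ stretches, and hence at most $C(1+\rho)$ curves in their bases. These include all of $\D$. Replace the first and last markings of a stretch with base $P$ by triangulations $a'$ and $b'$ that meet them at most $c$ times. The triangulations in which $P$ is short form boundedly many orbits under the twists about $P$. Therefore $b'$ is within $c$ flips of $\prod_{\delta\in P}\tau_\delta^{m_\delta}a'$, where $|m_\delta|\leq d_\delta(a',b')+c$. Consecutive stretches are linked by at most $c$ flips. As the path does not backtrack in annuli, this proves the last assertion.

For the same reason, the numbers $|m_\delta|$ attached to a given curve $\delta$ add up to at most $d_\delta(a,b)$, plus $c$ for each stretch whose base contains $\delta$. The curves outside $\D$ contribute at most $C$ per stretch. The bound on $d(a,b)$ now follows from (\ref{eq.twist}).
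\end{proof}

In the lower bound, we measure twisting in the tree dual to a triangulation, much as in \cite{CP}.

\begin{lem}\label{lem.lower}
Let $R\geq0$, let $T_0,\ldots,T_k$ be a path, and let $\gamma$ be a curve. Let $\D$ be a finite set of curves $\delta$ that intersect $\gamma$ and satisfy $d_\delta(T_0,T_k)\geq K_0$. Then at least
$$
\sum_{\delta\in\D}d_\delta(T_0,T_k)-C|\D|
$$
flips of the path are $\gamma$-sheared and start from a triangulation $T$ such that $d_\delta(T,\gamma)>R$ for some $\delta\in\D$.
\end{lem}
\begin{proof}
Cut the path at the endpoints of the intervals $J_\delta$, $\delta\in\D$, of Lemma \ref{lem.active}. These intervals are then unions of at most $2|\D|$ stretches. Fix one stretch, from $a$ to $b$. The curves $\delta$ whose interval contains it form a multicurve $M$. It suffices to find $\sum_{\delta\in M}d_\delta(a,b)-C$ suitable flips in this stretch, and to sum over the stretches.

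For $\delta\in M$, fix a lift $\tilde\delta$ and a generator $\sigma$ of its stabilizer. Two complementary regions of the preimage of $M$ are adjacent to $\tilde\delta$. In each of them, pick an endpoint of a boundary leaf other than $\tilde\delta$, and call these points $u$ and $v$. In the trivalent tree dual to the lift of a triangulation $T$, the line $\tilde\delta$ determines an axis. The rays to the points $\sigma^mu$ leave this axis at distinct vertices $u_m$, all on one side. The ray to $v$ leaves it on the other side. Let $\theta_\delta(T)$ be the integer $m$ such that it does so between $u_m$ and $u_{m+1}$.

For that $m$, the geodesic from $\sigma^mu$ to $v$ follows the axis for less than one period. In the annular cover, it therefore meets an edge of $T$ that crosses $\delta$ at most once. Consequently $|\theta_\delta(T)-\theta_\delta(T')|$ differs from $d_\delta(T,T')$ by at most $c$, for all $T$ and $T'$.

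A flip contracts and re-expands a family of pairwise non-adjacent edges of the tree. It thus changes $\theta_\delta$ by at most one. If it does change $\theta_\delta$, then $\tilde\delta$ traverses a lift $Q$ of the flipped quadrilateral, and the two other sides of $Q$ cut off $v$ and some $\sigma^mu$. In that case, no other lift of a curve of $M$ traverses $Q$, since it would separate $\tilde\delta$ from $v$ or from $\sigma^mu$. So each flip changes at most one of the functions $\theta_\delta$, $\delta\in M$.

Next, suppose that $d_\delta(T,\gamma)$ exceeds a suitable constant $c$. Then a lift of $\gamma$ crosses many $\sigma$-translates of an edge that meets $\tilde\delta$, so it follows the axis for at least three periods. Every quadrilateral traversed by $\tilde\delta$ is then traversed by a translate of that lift. Hence any flip from $T$ that changes $\theta_\delta$ is $\gamma$-sheared.

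The triangulations with $d_\delta(T,\gamma)\leq\max\{R,c\}$ account for at most $C$ values of $\theta_\delta$. Every other step between $\theta_\delta(a)$ and $\theta_\delta(b)$ is taken by some flip of the stretch. This provides $d_\delta(a,b)-C$ suitable flips for each $\delta\in M$, and no flip is counted twice.
\end{proof}

We can now bound the number of sheared flips along a geodesic. The point is that the bound ignores everything that happens outside $Z$.

\begin{prop}\label{prop.detour}
Let $K\geq K_0$, let $\gamma$ be a curve in a non-annular domain $Z$, and suppose that $d_Z(a,b)\geq K$. Let $\V$ be the set of the domains $U$ that are not disjoint from $Z$ and satisfy $d_U(a,b)\geq K$. Let $\rho$ be the sum of $d_U(a,b)$ over the non-annular members of $\V$. There is a set $\D$ of at most $C\rho$ annuli in $\V$ such that the number $N$ of $\gamma$-sheared flips on any geodesic from $a$ to $b$ satisfies
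$$
N\leq\sum_{\delta\in\D}d_\delta(a,b)+C\rho.
$$
\end{prop}
\begin{proof}
Each boundary curve $\delta_i$ of $Z$ bounds a punctured disk $B_i$ outside $Z$. Join the curves $\delta_i$ to $\gamma$ by pairwise disjoint arcs in $Z$ whose interiors avoid $\gamma$. A regular neighborhood of $B_i$ and its arc is cut off by an arc from $\gamma$ to itself, which is essential because $\gamma$ is not peripheral in $Z$. Spin all these arcs around $\gamma$, in the same direction, and straighten them. Together with $\gamma$, they form a lamination $\Lambda$ in whose complement the disks $B_i$ lie in distinct crowns $Y_i$. (Two of the arcs may give the same leaf, and $\Lambda=\gamma$ if $Z=S$.) By Lemma \ref{lem.cut}(ii),
\begin{equation}\label{eq.budget}
\sum_id(a_{Y_i},b_{Y_i})\leq d(a,b)-N.
\end{equation}

Start from the triangulation $a^{\partial Z}$ of (P4). Applying elements of the groups $G_{Y_i}$, we obtain a triangulation $w$ in which $\partial Z$ is short and such that $d(w_{Y_i},a_{Y_i})\leq c$ for all $i$. Now choose $g_i\in G_{Y_i}$ with $d(g_iw_{Y_i},b_{Y_i})\leq c$, and let $w'$ be the image of $w$ by the product of the $g_i$. By Lemma \ref{lem.cut}(iv) and (\ref{eq.budget}),
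$$
d(w,w')\leq\sum_id(w,g_iw)\leq d(a,b)-N+c.
$$
As $d(a,b)\leq d(a,w)+d(w,w')+d(w',b)$, it follows that
\begin{equation}\label{eq.detour}
N\leq d(a,w)+d(w',b)+c.
\end{equation}

Let us compare projections. If $U$ is disjoint from $Z$, then it lies in a crown $Y_i$. In that case $d_U(a,w)$ and $d_U(w',b)$ are at most $c$, by Lemma \ref{lem.cut}(iii). For any other domain $U$, we claim that
\begin{equation}\label{eq.between}
d_U(a,w)+d_U(w',b)\leq d_U(a,b)+c.
\end{equation}
If $U\subset Z$, then $a$, $w$ and $w'$ have the same projection up to $c$, by (P4) and (P1). Otherwise $\partial Z$ crosses $U$. Then $w$ and $w'$ project within $c$ of $\pi_U(\partial Z)$, which lies within $c$ of $[a,b]_U$ by (P3). This proves the claim.

Apply Lemma \ref{lem.upper} to the pairs $(a,w)$ and $(w',b)$ with a threshold $K+c$, for a suitable $c$. Every domain that reaches this threshold for either pair belongs to $\V$. Let $\D$ be the union of the two resulting sets of curves. By (\ref{eq.between}), and because $\rho\geq K$, we get $|\D|\leq C\rho$ and
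$$
d(a,w)+d(w',b)\leq\sum_{\delta\in\D}d_\delta(a,b)+C\rho.
$$
Combining this with (\ref{eq.detour}) completes the proof.
\end{proof}

\section{The absence of backtracking}

We are ready to prove Theorem \ref{thm.main}. We consider the worst backtracking along a geodesic, and show that a certain number of flips is at least exponential in its depth and at most polynomial in it.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $D$ be the maximum of
$$
d_Z(T_i,T_j)+d_Z(T_j,T_l)-d_Z(T_i,T_l)
$$
over all non-annular domains $Z$ and all $i\leq j\leq l$. Fix $Z$, $i$, $j$ and $l$ that attain it. We must bound $D$ in terms of $p$.

Pick curves $\gamma\in\pi_Z(T_j)$ and $\omega\in\pi_Z(T_i)$. Define the \emph{height} of a vertex $v$ of the curve graph of $Z$ as the Gromov product
$$
h(v)=\tfrac12\bigl(d_Z(\gamma,v)+d_Z(\gamma,\omega)-d_Z(v,\omega)\bigr).
$$
Let $\omega_m$ be the point at distance $m$ from $\gamma$ on a fixed geodesic to $\omega$. By hyperbolicity, the height along a geodesic $[u,v]_Z$ stays within $c$ of the interval between $h(u)$ and $h(v)$. If that interval is longer than a suitable $c$, then $[u,v]_Z$ passes within $c$ of $\omega_m$ for every $m$ in it.

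The height $h(T)$ of a triangulation is that of a vertex of $\pi_Z(T)$. When $\partial U$ crosses $Z$, the height $h(U)$ is that of a vertex of $\pi_Z(\partial U)$. For such a domain, (P3) gives:
\begin{equation}\label{eq.pin}
\mbox{if $d_U(a,b)\geq K_0$, then $h(U)$ is between $h(a)$ and $h(b)$, up to $c$.}
\end{equation}
Note that $h(T_j)\leq c$, while $h(T_i)$ and $h(T_l)$ are at least $D/2-c$.

Choose an integer $K$ that is large compared with $K_0$ and the constants $c$ below, and then an integer $L$ that is large compared with $K$. Both depend only on $p$. For each $r\geq1$ with $(2r+2)L\leq D/2$, define two times:
\begin{itemize}
\item $s_r$ is the last time in $[i,j]$ at which the height is at least $2rL$;
\item $t_r$ is the first time in $[j,l]$ at which the height is at least $(2r+1)L$.
\end{itemize}
The intervals $[s_r,t_r]$ increase with $r$. Let $N_r$ be the number of $\gamma$-sheared flips in $[s_r,t_r]$.

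Fix such an $r\geq2$, and write $a$, $a'$, $b'$ and $b$ for the triangulations at times $s_r$, $s_{r-1}$, $t_{r-1}$ and $t_r$. Up to $c$, their heights are $2rL$, $(2r-2)L$, $(2r-1)L$ and $(2r+1)L$. In particular $d_Z(a,b)\geq K$. Let $\V$, $\D$ and $\rho=\rho^{(r)}$ be as in Proposition \ref{prop.detour} for this pair.

Suppose that $U\in\V$ does not contain $Z$. Then $\partial U$ crosses $Z$, and by (\ref{eq.pin}),
$$
2rL-c\leq h(U)\leq(2r+1)L+c.
$$
So $\pi_Z(\partial U)$ is far from $\gamma$, and $\gamma$ crosses $U$. Thus $\gamma$ crosses every member of $\V$. The triangulations between $a'$ and $b'$ have height at most $(2r-1)L+c$, and so does a triangulation in which $\gamma$ is short. On the other hand, $T_i$ and $T_l$ have height at least $(2r+2)L-c$. Hence (\ref{eq.pin}) also shows that, for $U\in\V$ not containing $Z$,
\begin{equation}\label{eq.frozen}
d_U(T_u,\gamma)\leq c\ \mbox{ for all }u\in[s_{r-1},t_{r-1}],\qquad\mbox{and}\qquad d_U(T_i,T_l)\leq c.
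\end{equation}
We now establish three inequalities.

\medskip
\noindent\emph{First, $N_{r-1}\leq C\rho^{(r)}$.} Apply Lemma \ref{lem.lower} to the geodesic from $a$ to $b$ and to $\D$, taking for $R$ the constant in (\ref{eq.frozen}). None of the flips that it provides lies in $[s_{r-1},t_{r-1}]$. Together with Proposition \ref{prop.detour}, this yields
$$
N_{r-1}+\sum_{\delta\in\D}d_\delta(a,b)-C|\D|\leq N_r\leq\sum_{\delta\in\D}d_\delta(a,b)+C\rho^{(r)}.
$$
The twisting terms cancel, and $|\D|\leq C\rho^{(r)}$.

\medskip
\noindent\emph{Second, $\rho^{(r)}\leq c(N_r-N_{r-1})$.} Every $U\in\V$ satisfies
$$
d_U(a,b)\leq d_U(a,a')+d_U(b',b)+c.
$$
If $U$ does not contain $Z$, this follows from (\ref{eq.frozen}). Otherwise, it holds because $[a,a']_U$ and $[b',b]_U$ pass within $c$ of a common point. That point is $\omega_{2rL}$ if $U=Z$, and lies in $\pi_U(\partial Z)$ by (P3) if $U\neq Z$. As $K$ is large, one of $d_U(a,a')$ and $d_U(b',b)$ is therefore at least $d_U(a,b)/3\geq K_0$. Now apply Lemma \ref{lem.shear} to the paths from $a$ to $a'$ and from $b'$ to $b$. They contain $N_r-N_{r-1}$ sheared flips in total.

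\medskip
\noindent\emph{Third, $\rho^{(r)}\leq(CD)^{p+1}$.} Here we use the maximality of $D$. Let $U\in\V$ be non-annular. If $U$ does not contain $Z$, then (\ref{eq.frozen}) gives
$$
d_U(T_i,a)+d_U(a,T_l)\leq D+c.
$$
The same holds for $b$, so $d_U(a,b)\leq D+c$.

If $U$ contains $Z$, let $o$ be $\omega_{2rL}$ when $U=Z$, and a point of $\pi_U(\partial Z)$ otherwise. Both $[T_i,a]_U$ and $[a,T_j]_U$ pass within $c$ of $o$. Hence
$$
2d_U(a,o)-c\leq d_U(T_i,a)+d_U(a,T_j)-d_U(T_i,T_j)\leq D.
$$
The same argument applies to $T_j$, $b$ and $T_l$, with $\omega_{(2r+1)L}$ in place of $\omega_{2rL}$. So $d_U(a,b)\leq D+L+c$.

We have shown that $d_U(a,b)\leq D+C$ for every non-annular domain $U$ that is not disjoint from $Z$. This family is closed under passing to larger domains, so (P6) gives the inequality.

\medskip
Since $\rho^{(r)}>0$, the second inequality implies that $N_2\geq1$. The first two together give $N_r\geq(1+1/C)N_{r-1}$. Let $r$ be the largest integer with $(2r+2)L\leq D/2$. If $r<3$, then $D<16L$. Otherwise, the first and third inequalities yield
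$$
(1+1/C)^{r-3}\leq N_{r-1}\leq(CD)^{p+1}.
$$
As $r\geq D/(4L)-2$, this bounds $D$ in terms of $p$.
\end{proof}

\section{Polynomial bounds}

Throughout this section, $T_0,\ldots,T_k$ is a geodesic from $x$ to $y$. From it, we will build a set of polynomial size that contains every geodesic from $x$ to $y$ or to a neighbor of $y$.

By Theorem \ref{thm.main} and (P1), there is a constant $D_1$ such that every triangulation $w$ on one of these geodesics satisfies
$$
d_U(x,w)+d_U(w,y)\leq d_U(x,y)+D_1
$$
for all non-annular $U$. We say that a triangulation with this property is \emph{between} $x$ and $y$, and we call $\pos_U(w)=d_U(x,w)$ its \emph{position} in $U$. By hyperbolicity, $\pi_U(w)$ is within $c$ of $[x,y]_U$. So for two such triangulations $a$ and $b$, the distance $d_U(a,b)$ differs from $|\pos_U(a)-\pos_U(b)|$ by at most $c$.

\begin{lem}\label{lem.order}
The following holds for every large enough $K$, depending only on $p$. Let $a$ and $b$ be between $x$ and $y$, and let $U$ and $V$ be non-annular domains that are not disjoint. If $\pos_U(a)\geq\pos_U(b)+K$, then $\pos_V(b)<\pos_V(a)+K$.
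\end{lem}
\begin{proof}
Suppose that $\pos_V(b)\geq\pos_V(a)+K$ as well. Then $U\neq V$, and by symmetry we may assume that $\partial U$ crosses $V$. Both $d_U(x,a)$ and $d_U(b,y)$ are at least $K-c$. By (P3), the geodesics $[x,a]_V$ and $[b,y]_V$ both pass within $c$ of $\pi_V(\partial U)$. But the positions of $a$ and $b$ in $V$ show that these two geodesics are at least $K-c$ apart.
\end{proof}

In the next lemma, we cut along $\Lambda=\partial Y$. Paths are encoded by a combinatorial triangulation and a list of edges to flip.

\begin{lem}\label{lem.splice}
Consider a path of length $m$ from $a$ to $b$, and a non-annular domain $Y$ whose boundary is $R$-short in $a$. In time polynomial in $m$, one can compute a path of length at most $C(m+1)$ from $a$ to a triangulation $ga$, where $g\in G_Y$ and $d((ga)_Y,b_Y)\leq c$. The procedure does not depend on $R$.
\end{lem}
\begin{proof}
For each of the finitely many homeomorphism types of pairs $(a,Y)$, we store in advance the triangulation $a_Y$, a finite generating set of $G_Y$, and paths from $a$ to its images by the generators.

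Follow the given path while updating the intersection numbers of $\partial Y$ with the edges of the current triangulation $T$. These integers have $O(m)$ digits, and they determine how $\partial Y$ passes through each quadrilateral. Also keep track of the correspondence between the triangles of $T_Y$ and the triangles of $T$ whose central piece is in $Y$, together with their sides. By the proof of Lemma \ref{lem.cut}(ii), this information tells at each step whether $T_Y$ is flipped, along which arc, and how the correspondence changes. We thus obtain a path of length at most $m$ from $a_Y$ to $b_Y$.

As $G_Y$ has finitely many orbits in $\F(\widehat Y)$, a finite table converts this path into a word $g$ of length at most $C(m+1)$ in the generators, with $d(ga_Y,b_Y)\leq c$. Concatenating translates of the stored paths gives the required path.
\end{proof}

Fix $R$ and consider a path from $x$ to a triangulation $a$. An \emph{$R$-move} extends this path in one of three ways.
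\begin{enumerate}
\item Perform a flip.
\item Apply $\tau_\delta^m$, where $\delta$ is $R$-short in $a$ and $|m|\leq R(k+1)$, by repeating a stored path for $\tau_\delta^{\pm1}$.
\item Choose a time $t\in[0,k]$ and a non-annular domain $Y$ whose boundary is $R$-short in $a$. Apply Lemma \ref{lem.splice} to the path that goes from $a$ back to $x$ and then along the geodesic to $T_t$. We call this \emph{splicing} $T_t$ into $Y$.
\end{enumerate}
Let $\mathcal{A}_R$ be the set of the triangulations reached from $x$ by at most $R$ such moves. There are at most $C(k+1)$ choices for each move, and all the resulting paths have length at most $C(k+1)$. Hence $|\mathcal{A}_R|\leq C(k+1)^R$, and paths to all the elements of $\mathcal{A}_R$ can be listed in time polynomial in $k$.

\begin{prop}\label{prop.hull}
There is a constant $R$, depending only on $p$, such that $\mathcal{A}_R$ contains every triangulation $w$ between $x$ and $y$ with $d(x,w)\leq k+1$.
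\end{prop}
\begin{proof}
Fix $K$ as in Lemma \ref{lem.order}, large compared with $K_0$. In this proof, \emph{bounded} means bounded in terms of $p$, and $R$ is chosen at the end to exceed all the bounds. We maintain a triangulation $a$, reached by a bounded number of moves along a path of length $O(k+1)$, and a family $\Y$ of pairwise disjoint non-annular domains, such that:
\begin{itemize}
\item the boundaries of the members of $\Y$ are short in $a$;
\item $d_V(a,w)$ is bounded for every non-annular $V$ that is not contained in a member of $\Y$.
\end{itemize}
Initially, $a=x$ and $\Y=\{S\}$. Each round decreases the total complexity of $\Y$, so there are fewer than $p$ rounds and the constants may grow at each of them.

Pick $Y\in\Y$. Let $t$ be the first time at which
$$
\pos_U(T_t)\geq\pos_U(w)+K
$$
for some non-annular domain $U\subset Y$. If there is no such time, set $t=k$ and $U=Y$. In both cases, $\pos_V(T_t)\leq\pos_V(w)+K+c$ for every non-annular $V\subset Y$. If moreover $V$ is not disjoint from $U$, then $\pos_V(w)\leq\pos_V(T_t)+K+c$. This follows from Lemma \ref{lem.order} in the first case, and from $T_t=y$ in the second. Therefore
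\begin{equation}\label{eq.agree}
d_V(T_t,w)\mbox{ is bounded for all non-annular $V\subset Y$ not disjoint from $U$.}
\end{equation}

Let $a'$ be obtained from $a$ by splicing $T_t$ into $Y$. The boundaries of the members of $\Y$ are still short in $a'$. By Lemma \ref{lem.cut}(iii), $d_V(a',T_t)$ is bounded when $V\subset Y$. For any other non-annular $V$, the distance $d_V(a',a)$ is bounded, because $V$ is disjoint from $Y$ or crossed by $\partial Y$. Form $\Y'$ from $\Y$ by replacing $Y$ with the components of $Y\setminus U$ that are non-annular domains. By (\ref{eq.agree}), $a'$ and $\Y'$ satisfy the second condition above. If $U=Y$, the round is over.

Otherwise, we need to make $\partial U$ short. Let $M$ be the union of $\partial U$ with the boundaries of the members of $\Y$, and set $a''=(a')^M$. The distance $d_V(a',a'')$ is bounded if $M$ does not cross $V$, by (P4). It is also bounded if the boundary of a member of $\Y$ crosses $V$, as that boundary is short in both triangulations. In the remaining case, $V\subset Y$ is crossed by $\partial U$, and $\pi_V(a'')$ is within $c$ of $\pi_V(\partial U)$. There are two possibilities.
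\begin{itemize}
\item $V$ is not an annulus. As $d_U(T_t,w)\geq K-c$, (P3) places $\pi_V(\partial U)$ near $[T_t,w]_V$. This geodesic has bounded length by (\ref{eq.agree}), so $d_V(a',a'')$ is bounded.
\item $V$ is an annulus. As $d_U(x,y)\geq K-c$, (P3) places $\pi_V(\partial U)$ near $[x,y]_V$. So $d_V(a',a'')=O(k+1)$.
\end{itemize}
Apply Lemma \ref{lem.upper} with a threshold above all the non-annular distances between $a'$ and $a''$. It shows that $a''$ is reached from $a'$ by a bounded number of moves of the first two kinds. The pair $(a'',\Y')$ satisfies both conditions, and the round is over.

When $\Y$ is empty, $d_V(a,w)$ is bounded for all non-annular $V$, and is $O(k+1)$ for all annuli. One more application of Lemma \ref{lem.upper} takes $a$ to $w$.
\end{proof}

The remaining theorems of the introduction follow.

\begin{proof}[Proof of Theorem \ref{thm.interval}]
By Proposition \ref{prop.hull}, $I(x,y)$ is contained in $\mathcal{A}_R$, which has at most $C(k+1)^R$ elements.
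\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.algo}]
Let $x=y_0,y_1,\ldots,y_m$ be the given path. Suppose that we know a geodesic from $x$ to $y_j$, which is the case for $j=0$. Its length is at most $m$, so we can list the corresponding set $\mathcal{A}_R$ in time polynomial in $m$. Whether two paths from $x$ end at the same triangulation can be decided in polynomial time \cite{Mosher}. We can therefore construct the subgraph of $\F(S)$ induced by $\mathcal{A}_R$.

By Proposition \ref{prop.hull}, this subgraph contains all the geodesics from $x$ to $y_{j+1}$. Breadth-first searches from these two vertices find their distance, their interval, and one geodesic. The geodesics are counted layer by layer, with integers of $O(m)$ digits. Repeating this for $j=0,\ldots,m-1$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.rate}]
Sort the geodesics between two triangulations at distance $k+l$ according to the triangulation that they reach after $k$ flips. By Theorem \ref{thm.interval}, the non-negative sequence $u_k=\log\Delta_k(\Sigma)$ satisfies
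$$
u_{k+l}\leq u_k+u_l+\varphi(k+l),\qquad\mbox{where }\varphi(k)=\log A+A\log(k+1).
$$
The function $\varphi$ is increasing and $\sum\varphi(k)/k^2$ is finite. Under these two conditions, a theorem of de Bruijn and Erd\H{o}s \cite{dBE} states that $u_k/k$ converges. Call the limit $\log\lambda$. Iterating the inequality $u_{2k}\leq2u_k+\varphi(2k)$ gives
$$
k\log\lambda\leq u_k+\sum_{i\geq1}2^{-i}\varphi(2^ik)\leq u_k+A\log k+O(1),
$$
which is the announced polynomial bound.
\end{proof}

\end{document}
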